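\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Hh}{\mathsf{H}}

\begin{document}
\title{Exponential Law for the Loschmidt Echo of the Gamma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time statistics of the Loschmidt echo are determined for the Gamma model, an integrable oscillator with nonlinear spectrum $(n^2+\epsilon)^\gamma$. For widely spread initial states, all moments of the echo divided by its mean converge to those of the exponential (Porter--Thomas) law if and only if $\gamma$ is not a nonnegative integer. This holds for every $\epsilon>0$, with no assumption of nonresonance. The error is bounded for arbitrary populations, with the optimal exponent when $\gamma$ is not an integer. For algebraic $\epsilon$, each moment is reached in a time polynomial in the number of levels. The time mean of the roughness obeys a sharp inequality showing that a small echo forces a strongly nonclassical state. At typical times, the Husimi function of an evolved phase state is locally that of the chaotic analytic function.
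\end{abstract}

\maketitle

\section{Introduction}

A wave packet in an anharmonic oscillator spreads, and its later revivals depend on the arithmetic of the spectrum. The Loschmidt echo records this process by comparing two evolutions of one initial state \cite{Peres,Gorin}. After its first decay, the echo fluctuates around a plateau.

Soares, Reis and Oliveira \cite{SRO} studied this plateau numerically in the Gamma model \cite{Oliveira}. They fitted its height by an inverse power of the effective Hilbert space size. They also reported one regime of the mean and variance for positive integer $\gamma$ and another for all other exponents. The second resembles chaotic dynamics, although the model is integrable.

If the energies are rationally independent, the phases behave as independent random variables, and the echo of a spread state is exponentially distributed \cite{CVZ}. Recent work on Hilbert-space ergodicity derives such laws from no-resonance conditions \cite{Mark}. These conditions are assumptions, and they can fail in the Gamma model. For $\epsilon=1$, the levels $E_n=(n^2+1)^\gamma$ satisfy $E_7=5E_1$ when $\gamma=1/2$, and $E_0=2E_1$ when $\gamma=-1$.

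The closest unconditional results concern pure powers $n^\gamma$. Rational exponents are governed by the independence of radicals \cite{Besicovitch}, and Konyagin and Korolev \cite{KK} counted the resonances for $\gamma=-1$. Harrison \cite{Harrison} recently bounded the exact resonances for irrational $\gamma$ by o-minimal point counting. He left open the corresponding inequalities, which are what a finite observation time requires.

Here we prove the exponential law for the Gamma model, for every real $\gamma\notin\{0,1,2,\dots\}$, with moment bounds for arbitrary populations. For exact resonances at irrational $\gamma$ we adapt Harrison's method. The main additions are a bound on near-resonances, which gives polynomial observation times, and weighted resonance bounds for all rational $\gamma$ in this range. At negative integers the bound comes from an entropy argument. In the second part of the work we turn to the roughness and to phase space.

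\section{The model: Gamma Oscillator}

The Hamiltonian is
\begin{equation}
H(\lambda)=\hbar\omega\hat N+\lambda\hbar^{2\gamma}(\hat N^2+\epsilon)^\gamma,\qquad \epsilon>0,
\end{equation}
where $\hat N$ is the number operator. We take $\gamma\ne0$, since otherwise the echo is constant, and write
\begin{equation}
u_n=n^2+\epsilon,\qquad E_n=u_n^\gamma .
\end{equation}
The $E_n$ are positive and distinct.

The initial state $\ket{\psi_0}=\sum_na_n\ket n$ has populations $p_n=|a_n|^2$ and number variance $\sigma_N^2$. Its effective Hilbert space size is $H_s=(1+12\sigma_N^2)^{1/2}$ \cite{SRO}. Two families serve as examples. The phase state $L^{-1/2}\sum_{n<L}\ket n$ has $H_s=L$, and the coherent state $\ket\alpha$ has $\sigma_N=|\alpha|$.

\section{Loschmidt Echo}

Choose the unit of time so that $(\lambda_1-\lambda_2)\hbar^{2\gamma-1}=1$. The echo between $H(\lambda_1)$ and $H(\lambda_2)$, called $O_{\Delta H}$ in Ref.~\cite{SRO}, is
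\begin{equation}
M(t)=\Big|\sum_np_ne^{-iE_nt}\Big|^2 .
\end{equation}
A bar denotes the infinite-time mean. As for any nondegenerate spectrum,
\begin{equation}
\overline M=\sum_np_n^2 .
\label{mean}
\end{equation}
This equals $1/L$ for the phase state and $e^{-2|\alpha|^2}I_0(2|\alpha|^2)$ for the coherent state. The fit $\mu/(\pi\sigma_N)$ of Ref.~\cite{SRO}, with $\mu=0.923$, therefore has the asymptotic constants $\mu=\pi/\sqrt{12}$ and $\mu=\sqrt\pi/2$ for the two families.

The mean does not depend on $\gamma$. The higher moments do, and they are the subject of our main result.

\begin{theorem}\label{main}
Let $\epsilon>0$ and $\gamma\in\mathbb R\setminus\{0,1,2,\dots\}$. Put $\theta=1$ if $\gamma$ is not an integer, and $\theta=1/4$ if it is a negative integer. For every integer $k\ge2$ and every $\eta>0$ there is $C=C(\gamma,\epsilon,k,\eta)$ with the following property. For all $L\ge2$ and all complex $b_0,\dots,b_{L-1}$ with $\sum|b_n|^2=1$, the sum $S(t)=\sum_{n<L}b_ne^{-iE_nt}$ satisfies
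\begin{equation}
\Big|\,\overline{|S|^{2k}}-k!\,\Big|\le CL^\eta\kappa^\theta,\qquad \kappa=\sum_n|b_n|^4 .
\label{moments}
\end{equation}
If $\epsilon$ is algebraic, there is also $A=A(\gamma,\epsilon,k,\eta)$ such that (\ref{moments}) holds for the mean over any time interval of length $T\ge L^A$.
\end{theorem}

The exponent $\theta=1$ is optimal, because independent phases already give the fourth moment $2-\kappa$. The echo corresponds to $b_n=p_n/\overline M^{1/2}$.

\begin{corollary}\label{law}
Let $\gamma$ and $\epsilon$ be as in Theorem~\ref{main}. For phase states and coherent states,
\begin{equation}
\overline{M^k}=k!\,\overline M^{\,k}\big[1+O(H_s^{\eta-\theta})\big].
\end{equation}
For each $x\ge0$, the fraction of time during which $M(t)>x\overline M$ tends to $e^{-x}$ as $H_s\to\infty$. The same limit holds, with all moments, for any states supported on $n<L$ with $L\to\infty$ and $\kappa\le L^{-c}$, where $c>0$ is fixed.
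\end{corollary}

\begin{proof}
The exponential law is determined by its moments $k!$. The phase state has $\kappa=1/L$. For the coherent state, truncate at $L=\lceil4|\alpha|^2\rceil$. The discarded population is at most $e^{-|\alpha|^2}$, so the truncation changes each normalized moment by an exponentially small amount. Moreover $\kappa\le\max_np_n^2/\overline M=O(1/|\alpha|)$, up to the same truncation error.
\end{proof}

We now prove Theorem~\ref{main}. The notation $X\ll Y$ means $X\le CY$, with $C$ depending only on $\gamma,\epsilon,k,\eta$. The exponent $\eta$ is arbitrarily small and may change from line to line. Since $|S|^2\le L$ and $\kappa\ge1/L$, we may assume that $L$ is large. Heights of algebraic numbers are absolute multiplicative Weil heights \cite{BG}.

\subsection{From moments to resonances}

Put $w_n=|b_n|$. A \emph{relation} is a formal sum
\begin{equation}
\Omega=\sum_{i=1}^rc_iE_{n_i}
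\end{equation}
with distinct levels $n_i<L$, nonzero integers $c_i$, and \emph{order} $\sum|c_i|\le2k$. Its \emph{weight} is $\prod_iw_{n_i}^{|c_i|}$. It is a \emph{resonance} if its value is zero, and a \emph{minimal} resonance if in addition no nonempty proper subsum vanishes. Let $W(\delta)$ be the total weight of the relations with $\sum c_i=0$ and $|\Omega|\le\delta$.

Expand $|S|^{2k}$ as a sum over pairs of $k$-tuples of levels. The pairs in which one tuple is a rearrangement of the other contribute between $k!\,[1-\binom k2\kappa]$ and $k!$. In any other pair, cancel the levels common to both tuples. What remains is a relation with $\sum c_i=0$, and each cancelled level sums to at most $\sum w_n^2=1$.

The mean of $e^{-i\Omega t}$ over an interval of length $T$ has modulus at most $2/(T|\Omega|)$, and $(\sum w_n)^{2k}\le L^k$. Hence
\begin{equation}
\Big|\,\overline{|S|^{2k}}-k!\,\Big|\ll\kappa+W(0),\qquad
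\Big|\langle|S|^{2k}\rangle_T-k!\Big|\ll\kappa+W(\delta)+\frac{L^k}{\delta T}.
\end{equation}
It is enough to prove
\begin{equation}
W(0)\ll L^\eta\kappa^\theta,
\label{goal}
\end{equation}
and, for algebraic $\epsilon$, the same bound for $W(L^{-B})$ with some constant $B$. We can then take $A=B+k+1$.

If $\gamma$ is rational and $\epsilon$ is algebraic, $\Omega$ is an algebraic number of bounded degree and of height $L^{O(1)}$. Liouville's inequality \cite{BG} gives $\Omega=0$ or $|\Omega|\ge L^{-O(1)}$. Thus $W(L^{-B})=W(0)$ for large $B$, and near-resonances need a separate argument only for irrational $\gamma$.

\begin{lemma}\label{sparse}
Let $\mathcal P$ be a family of relations of order at least three, such that each level occurs in $O(L^\eta)$ members. Suppose that every relation counted in $W(\delta)$ is a sum of members of $\mathcal P$ on disjoint sets of levels. Then $W(\delta)\ll L^{k\eta}\kappa$.
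\end{lemma}

\begin{proof}
A relation of order $m$ has weight at most $\sum_iw_{n_i}^m$. The members of order $m$ therefore have total weight $\ll L^\eta\sum_nw_n^m$. The last sum is at most $\kappa$ for $m\ge4$. For $m=3$ it is at most $\kappa^{1/2}$, by Cauchy--Schwarz. A relation with $\sum c_i=0$ has even order. Its decomposition has at most $k$ members, and it contains either one of order at least four or two of order three. Multiplying the bounds proves the lemma.
\end{proof}

Every resonance splits into minimal ones, and these have order at least three because the $E_n$ are positive and distinct. To obtain (\ref{goal}) with $\theta=1$, it thus suffices to show that each level occurs in $O(L^\eta)$ minimal resonances.

\subsection{Irrational exponents}

For $X\subset\mathbb R^d$, let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. The real field with the real power functions is a polynomially bounded o-minimal structure \cite{Miller}. We use two counting theorems for sets definable in it.

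\emph{Pila--Wilkie} \cite[Theorem 1.9]{PW}. In a definable family $X_y$, the number of rational points of height at most $Y$ on $X_y\setminus X_y^{\rm alg}$ is $O(Y^\eta)$, uniformly in $y$.

\emph{Habegger} \cite[Theorem 2]{Habegger}. Let $X$ be closed and definable, and fix $e\ge1$ and $\eta>0$. There are $C$ and $\vartheta\in(0,1]$ such that the following holds for all $\nu\ge1/\vartheta$ and $Y\ge1$. At most $CY^\eta$ real algebraic points of degree at most $e$ and height at most $Y$ lie within $Y^{-\nu}$ of $X$ but not within $Y^{-\vartheta\nu}$ of $X^{\rm alg}$.

The algebraic part is controlled by a special case of Ax's theorem \cite{Ax}, which has a short direct proof.

\begin{lemma}\label{arcs}
Let $\gamma$ be irrational, and let $v_1,\dots,v_r$ be positive analytic algebraic functions on an interval. If $\sum c_iv_i^\gamma$ vanishes identically, with real $c_i$, then so does its subsum over each class of mutually proportional $v_i$.
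\end{lemma}

\begin{proof}
It suffices to show that pairwise nonproportional $v_i$ have powers $v_i^\gamma$ that are linearly independent over $\mathcal F=\mathbb C(\tau,v_1,\dots,v_r)$, where $\tau$ is the variable. Otherwise take a shortest dependence $\sum f_iv_i^\gamma=0$ with nonzero $f_i\in\mathcal F$. It has at least two terms, say those with $i=1,2$. Its derivative is another dependence over $\mathcal F$, so by minimality $f_i'/f_i+\gamma v_i'/v_i$ does not depend on $i$. Hence
\[
d\ln(f_1/f_2)=-\gamma\,d\ln(v_1/v_2).
\]
The nonconstant function $v_1/v_2$ has a zero on the compact Riemann surface of $\mathcal F$. Comparing residues there shows that $\gamma$ is rational, a contradiction.
\end{proof}

\emph{Exact resonances.} Fix the coefficients and the level $n_1$. The other levels of a resonance form an integer point of
\[
X_y=\Big\{(x_2,\dots,x_r):\ y+\sum_{i\ge2}c_i(x_i^2+\epsilon)^\gamma=0\Big\},\qquad y=c_1E_{n_1}.
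\]
By curve selection, each point of $X_y^{\rm alg}$ is an endpoint of a nonconstant analytic semialgebraic arc in $X_y$. Apply Lemma~\ref{arcs} along this arc with $v_1=1$ and $v_i=x_i^2+\epsilon$. Some $v_i$ is nonconstant, and its class gives a vanishing subsum that omits the first term. This subsum also vanishes at the endpoint.

Minimal resonances therefore lie outside $X_y^{\rm alg}$. By Pila--Wilkie, $O(L^\eta)$ of them contain the level $n_1$. This proves (\ref{goal}).

\emph{Near-resonances.} Now let $\epsilon$ be algebraic.

\begin{lemma}\label{near}
For every $A'>0$ and $\eta>0$ there is $B'$ with the following property. Each level occurs in $O(L^\eta)$ relations for which $|\Omega|\le L^{-B'}$ while every nonempty proper subsum has modulus greater than $L^{-A'}$.
\end{lemma}

\begin{proof}
Fix $r\ge2$ and the coefficients; the case $r=1$ is trivial. Put $q_i=(u_{n_i}/u_{n_1})^{\operatorname{sgn}\gamma}$ for $2\le i\le r$. The point $q$ has coordinates in $\mathbb Q(\epsilon)\cap[L^{-3},L^3]$ and height at most $Y=L^5$. We have
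\[
\Omega=E_{n_1}\Phi(q),\qquad \Phi(x)=c_1+\sum_{i\ge2}c_ix_i^{|\gamma|}.
\]
The set $X=\{x\in[0,\infty)^{r-1}:\Phi(x)=0\}$ is closed and definable, and it does not depend on $L$. As above, Lemma~\ref{arcs} shows that a nonempty subsum of $\sum_{i\ge2}c_ix_i^{|\gamma|}$ vanishes at every point of $X^{\rm alg}$ with positive coordinates. Take $\vartheta$ from Habegger's theorem for $X$.

There is a constant $C_0$ such that $E_{n_1}$, and the derivative of $x^{|\gamma|}$ on $[L^{-3}/2,2L^3]$, lie between $L^{-C_0}$ and $L^{C_0}$. If $q$ were within $Y^{-\vartheta\nu}$ of $X^{\rm alg}$, with $\nu\ge1/\vartheta$, a proper subsum of $\Omega$ would have modulus at most $2kL^{2C_0-5\vartheta\nu}$. Choose $\nu$ so large that this is less than $L^{-A'}$. Then $q$ is not that close to $X^{\rm alg}$.

Next take $B'=5\nu+2C_0+1$. Since $|\Phi(q)|\le L^{C_0-B'}$, a change of $q_2$ by less than $Y^{-\nu}$ moves $q$ onto $X$. Habegger's theorem leaves $O(L^{5\eta})$ possibilities for $q$. Finally, $q$ and any one of the $n_i$ determine all the others.
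\end{proof}

To apply Lemma~\ref{sparse} we use a sequence of scales. Choose $A_1>0$ so that every relation with one level, or of order two, has $|\Omega|>L^{-A_1}$. This is possible by the mean value theorem, because distinct $u_n$ differ by at least one. For $2\le r\le2k$, let $A_r\ge A_{r-1}+1$ be a value of $B'$ given by Lemma~\ref{near} for $A'=A_{r-1}+1$.

Call a relation with $r$ levels \emph{small} if $|\Omega|\le L^{-A_r}$. Let $\mathcal P$ consist of the small relations whose nonempty proper subsums all exceed $L^{-A_{r-1}-1}$ in modulus. A small relation outside $\mathcal P$ splits into two subsums of modulus at most $2L^{-A_{r-1}-1}$, and both are small. By induction, every small relation is a sum of members of $\mathcal P$ on disjoint levels. Lemmas~\ref{sparse} and \ref{near} give $W(L^{-A_{2k}})\ll L^\eta\kappa$, as required.

This argument applies equally to $u_n=n+1$. For irrational $\gamma$ and $B$ large in terms of $\gamma,k,\eta$, it shows that the inequality
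\[
|n_1^\gamma+\dots+n_k^\gamma-m_1^\gamma-\dots-m_k^\gamma|\le L^{-B}
\]
has $k!L^k+O(L^{k-1+\eta})$ solutions in $\{1,\dots,L\}$. This addresses Harrison's question on inequalities \cite{Harrison} in the range of polynomially small tolerances.

\subsection{Fractional exponents}

Let $\gamma=g/h$ in lowest terms with $h\ge2$, and let $K=\mathbb Q(\epsilon)\subset\mathbb R$. We need two classical estimates.

(a) For nonzero integers $A_1,A_2,A_3$ of size $L^{O(1)}$, the equation $A_1x^2+A_2y^2=A_3$ has $O(L^\eta)$ integer solutions of size $L^{O(1)}$ \cite[Lemma 3.5]{VW}.

(b) Let $F\in\mathbb Z[X]$ have degree $d$ and distinct roots, where either $h\ge3$ and $d\ge2$, or $h=2$ and $d\ge3$. Let $s$ be the number of primes dividing its discriminant or leading coefficient. Then $F(x)$ is a nonzero $h$th power for at most $C^{s+1}$ integers $x$, where $C$ depends only on $h$ and the splitting field of $F$ \cite[Theorem 1]{ES}.

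We begin with the usual trace argument for radicals. Suppose that $\xi>0$ and $\xi^h\in K$, and let $\xi$ have degree $j$ over $K$. All its conjugates have modulus $\xi$, so its norm is $\pm\xi^j$. Its minimal polynomial is then $X^j-\xi^j$, and its trace vanishes unless $\xi\in K$.

Divide a minimal resonance by $E_{n_1}$ and take the trace to $K$ from the field generated by the ratios $E_{n_i}/E_{n_1}$. The terms whose ratio lies in $K$ sum to zero. By minimality, all the ratios lie in $K$. Since $g$ and $h$ are coprime,
\begin{equation}
u_{n_i}/u_{n_1}\ \text{ is an $h$th power in $K$ for every $i$.}
\label{class}
\end{equation}

If $\epsilon$ is transcendental, $u_n/u_m$ has a simple zero as a rational function of $\epsilon$ whenever $n\ne m$. So (\ref{class}) is impossible and there are no resonances.

If $\epsilon$ is algebraic, let $f\in\mathbb Z[X]$ be a nonzero integer multiple of $\prod_j(X^2+\epsilon_j)$, where $\epsilon_j$ runs over the conjugates of $\epsilon$. Its roots are distinct. Fix $m=n_1$. Taking norms in (\ref{class}) shows that $F(n_i)$ is a nonzero $h$th power, where $F=f(m)^{h-1}f$.

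The splitting field of $F$ does not depend on $m$, and $s\ll\ln L/\ln\ln L$. Thus (b) leaves $O(L^\eta)$ choices for each $n_i$, unless $h=2$ and $\epsilon$ is rational. In that case $f=f_2X^2+f_0$ with $f_0f_2\ne0$, and (a) gives the same bound when applied to
\[
z^2-f_2f(m)\,n_i^2=f_0f(m).
\]
Each level therefore occurs in $O(L^\eta)$ minimal resonances, which proves (\ref{goal}).

\subsection{Negative integer exponents}

Let $\gamma=-g$ with $g\ge1$ an integer. For transcendental $\epsilon$ there are no resonances, since the $E_n$ are rational functions of $\epsilon$ with distinct poles. Assume that $K=\mathbb Q(\epsilon)$ is a number field. All levels now lie in one field, so the trace gives no information. We use the common divisors of the $u_n$ instead, together with the following fact.

\begin{lemma}\label{ratio}
Uniformly in real $\varrho\ne1$, the equation $u_m=\varrho u_n$ has $O(L^\eta)$ solutions with $m,n<L$.
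\end{lemma}

\begin{proof}
If there are two solutions, subtracting them gives $\varrho=A_1/A_2$ with nonzero integers $|A_1|,|A_2|<L^2$. Every solution then satisfies $A_2m^2-A_1n^2=(A_1-A_2)\epsilon$. The right side is nonzero, and the left side shows that it is an integer of modulus at most $2L^4$. Apply (a).
\end{proof}

Fix $c_1,\dots,c_r$, and let $\mathcal R$ be the set of tuples $\mathbf n$ of distinct levels with $\sum c_iu_{n_i}^{-g}=0$. Since $w_n\le1$, the bound (\ref{goal}) will follow from
\begin{equation}
Z:=\sum_{\mathbf n\in\mathcal R}\prod_iw_{n_i}\ll L^\eta\kappa^{1/4}.
\label{Z}
\end{equation}

\emph{Common divisors.} Let $\Sigma$ be the finite set of prime ideals of $K$ that divide $(2k)!$ or the denominator of $\epsilon$. Let $\mathfrak q_i$ be the part of the ideal $(u_{n_i})$ outside $\Sigma$. It is integral and has norm $L^{O(1)}$. Put $\mathfrak g_{ij}=\gcd(\mathfrak q_i,\mathfrak q_j)$.

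In a vanishing sum the least valuation occurs at least twice. So, for each prime outside $\Sigma$, the greatest valuation among the $\mathfrak q_i$ occurs at least twice. It follows that
\begin{equation}
\mathfrak q_i=\lcm_{l\ne i}\mathfrak g_{il},\qquad
\frac{\mathfrak q_i}{\mathfrak q_j}=\frac{\lcm_{l\ne i,j}\mathfrak g_{il}}{\lcm_{l\ne i,j}\mathfrak g_{jl}} .
\label{gcd}
\end{equation}
To check the second identity, fix a prime. If $\mathfrak q_i$ and $\mathfrak q_j$ have the same valuation, both sides have valuation zero. Otherwise some third ideal has valuation at least as large as both, and the two least common multiples have the valuations of $\mathfrak q_i$ and $\mathfrak q_j$.

Say that one quantity \emph{nearly determines} another if it leaves $O(L^\eta)$ possibilities for it. We have two facts.

(i) The level $n_i$ nearly determines all the $\mathfrak g_{ij}$, by the divisor bound for ideals.

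(ii) If $J$ consists of one or two indices, the ideals $\mathfrak g_{il}$ with $i\in J$ and $l\notin J$ nearly determine $(n_i)_{i\in J}$.

Indeed, by (\ref{gcd}) these ideals determine $u_{n_i}$, or the ratio $u_{n_i}/u_{n_j}\ne1$, up to a $\Sigma$-unit of height $L^{O(1)}$. By Dirichlet's unit theorem there are $(\ln L)^{O(1)}$ such units. This proves (ii) for one index, and Lemma~\ref{ratio} completes it for two.

\emph{Entropy.} Assume $Z>0$, and draw $\mathbf n\in\mathcal R$ with probability $\prod_iw_{n_i}/Z$. Let $\Hh$ denote Shannon entropy, and let $\lesssim$ denote an inequality up to an additive error $\eta\ln L+O(1)$. The next steps refine Shearer's inequality \cite{Shearer} by means of (ii).

If each of $X$ and $Y$ nearly determines $U$, then
\begin{equation}
\Hh(X|Y)\le\Hh(U|Y)+\Hh(X|U)\lesssim\Hh(X)-\Hh(U).
\label{common}
\end{equation}
Partition the indices into ordered blocks of size one or two, and let $X_a$ be the levels in block $a$. Let $U_a$ list the ideals $\mathfrak g_{il}$ joining that block to earlier blocks, and let $V_a$ list those joining it to later blocks. By (i) and (\ref{common}),
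\[
\Hh(X_a|X_{<a})\lesssim\Hh(X_a)-\Hh(U_a),\qquad
\Hh(X_a|X_{>a})\lesssim\Hh(X_a)-\Hh(V_a).
\]
By (ii), $\Hh(X_a)\lesssim\Hh(U_a)+\Hh(V_a)$. Adding the chain rules in the forward and backward directions gives
\begin{equation}
2\Hh(\mathbf n)\lesssim\sum_a\Hh(X_a).
\label{blocks}
\end{equation}

For a block $\{i,j\}$, (\ref{common}) also gives $\Hh(n_i,n_j)\lesssim\Hh(n_i)+\Hh(n_j)-\Hh(\mathfrak g_{ij})$. Average (\ref{blocks}) over all partitions with $\lfloor r/2\rfloor$ pairs. Each pair occurs with probability $\lfloor r/2\rfloor/\binom r2\ge1/r$, so
\[
2\Hh(\mathbf n)\lesssim\sum_i\Hh(n_i)-\frac1r\sum_{i<j}\Hh(\mathfrak g_{ij}).
\]
By (ii) for one index, $\Hh(n_i)\lesssim\sum_{j\ne i}\Hh(\mathfrak g_{ij})$. Therefore
\begin{equation}
\Hh(\mathbf n)\lesssim\Big(\frac12-\frac1{4r}\Big)\sum_i\Hh(n_i).
\label{entropy}
\end{equation}

Finally, $\ln Z=\Hh(\mathbf n)+\sum_i\mathbb E\ln w_{n_i}$. Jensen's inequality gives
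\[
\Hh(n_i)+2\,\mathbb E\ln w_{n_i}\le0,\qquad \Hh(n_i)+4\,\mathbb E\ln w_{n_i}\le\ln\kappa .
\]
Multiply these by $(r-1)/(2r)$ and $1/(4r)$, add them, and sum over $i$. With (\ref{entropy}) this yields $\ln Z\lesssim\frac14\ln\kappa$. This proves (\ref{Z}) and completes the proof of Theorem~\ref{main}.

\subsection{Positive integer exponents}

The exponents excluded from Theorem~\ref{main} are true exceptions. Let $\gamma$ be a positive integer, let $\epsilon>0$ be arbitrary, and let the state be supported on $n<L$. We use the standard counting argument for lower bounds on polynomial mean values.

The moment $\overline{M^k}$ is the probability that two independent copies of $E_{n_1}+\dots+E_{n_k}$ coincide, when the levels are drawn independently with probabilities $p_n$. This sum is determined by the power sums $\sum_in_i^{2j}$ for $1\le j\le\gamma$, and the $j$th of these takes at most $kL^{2j}$ values. By Cauchy--Schwarz,
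\begin{equation}
\overline{M^k}\ge k^{-\gamma}L^{-\gamma(\gamma+1)} .
\end{equation}
For phase states, $\overline{M^k}/\overline M^{\,k}$ thus diverges whenever $k>\gamma(\gamma+1)$. Together with Corollary~\ref{law}, this gives the classification: \emph{all normalized moments of the phase-state echo converge to those of the exponential law if and only if $\gamma\notin\{0,1,2,\dots\}$.}

The two regimes of Ref.~\cite{SRO} are therefore distinct, but the mean does not separate them. For $\epsilon=1$ and $L=7$, that work lists the means $0.1428$, $0.1836$, $0.1428$ and $0.3061$ at $\gamma=1,2,3,4$, whereas (\ref{mean}) gives $1/7$ in each case.

Discrete sampling can account for the difference. Sampling at multiples of $2\pi/40$, for example, identifies energies that are congruent modulo $40$. The residues are $1,4,25,20,9,36,9$ for $\gamma=2$ and $1,16,25,0,1,16,1$ for $\gamma=4$, and they are distinct for $\gamma=1,3$. The sampled means are then $7/49$, $9/49$, $7/49$ and $15/49$, which are the listed values.

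\section{Loschmidt echo decay and classicality}

The roughness $R\in[0,1]$ is the distance between the Wigner and Husimi functions, $R^2=2\pi\int|W_\rho-Q_\rho|^2\,dq\,dp$ \cite{Lemos}. In Ref.~\cite{SRO} its time mean was seen to grow with the effective Hilbert space. The echo plateau controls this growth.

The harmonic term only rotates phase space. We therefore drop it, rescale time, and consider $\ket{\psi_t}=\sum_na_ne^{-iE_nt}\ket n$.

\begin{theorem}\label{rough}
For every pure initial state, every $\epsilon>0$ and every $\gamma\ne0$, we have $1-\overline{R^2}\le7\overline M$. If $\gamma\ge1/2$, then
\begin{equation}
1-\overline{R^2}\le4\overline M,
\end{equation}
and the constant $4$ is optimal.
\end{theorem}

\begin{proof}
Let $D(\xi)$ be the displacement operator and $\chi_t(\xi)=\bra{\psi_t}D(\xi)\ket{\psi_t}$. By Parseval's identity and purity,
\[
1-R^2=\int\frac{d^2\xi}{\pi}\,|\chi_t(\xi)|^2\,\phi(|\xi|^2),\qquad \phi(x)=2e^{-x/2}-e^{-x}.
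\]
Here $0<\phi\le1$ and $\int_0^\infty\phi=3$. This expression is continuous in the state, uniformly in $t$, so it suffices to treat finite superpositions. With $D_{mn}(x)=\bra mD(\sqrt x)\ket n$, the angular integral gives
\begin{equation}
1-R^2=\int_0^\infty\!dx\,\phi(x)\sum_{d\in\mathbb Z}\Big|\sum_na_{n+d}^*a_nD_{n+d,n}(x)\,e^{i(E_{n+d}-E_n)t}\Big|^2 .
\label{harmonics}
\end{equation}
The term $d=0$ is $\int\phi\,\chi_D^2\,dx$, where $\chi_D$ is the characteristic function of $\rho^D=\sum p_n\ket n\bra n$. It is at most $\Tr(\rho^D)^2=\overline M$.

For $d\ne0$ we count equal frequencies. The function $E(x)=(x^2+\epsilon)^\gamma$ has
\[
E''(x)=2\gamma(x^2+\epsilon)^{\gamma-2}\big[(2\gamma-1)x^2+\epsilon\big].
\]
If $\gamma\ge1/2$, it is strictly convex, so $n\mapsto E_{n+d}-E_n$ is injective. Otherwise $E'$ has exactly one turning point on $(0,\infty)$. Then $E'(x+|d|)-E'(x)$ changes sign at most once, and each frequency occurs at most twice.

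Let $\ell\in\{1,2\}$ be this multiplicity bound. By Cauchy--Schwarz, the terms $d\ne0$ have time mean at most $\ell\int\phi\,G\,dx$, where
\[
G(x)=\sum_{m,n}p_mp_n|D_{mn}(x)|^2\le\overline M .
\]
The last inequality holds because the matrix $|D_{mn}|^2$ is doubly stochastic. Hence $1-\overline{R^2}\le(1+3\ell)\overline M$.

For sharpness, let $\Lambda_s$ be the channel that applies a Gaussian random displacement of mean square $s$. It multiplies characteristic functions by $e^{-s|\xi|^2}$, so
\begin{equation}
\int_0^\infty e^{-sx}\chi_D^2\,dx=\Tr\big[\rho^D\Lambda_s(\rho^D)\big]=\frac1s\int_0^\infty e^{-x/s}G\,dx .
\label{dual}
\end{equation}
For $\gamma\ge1/2$, (\ref{harmonics}) and (\ref{dual}) give the exact formula
\begin{equation}
1-\overline{R^2}=\int_0^\infty\big(4e^{-2x}+2e^{-x/2}-2e^{-x}\big)G\,dx-\sum_np_n^2\int_0^\infty\phi\,D_{nn}^2\,dx .
\label{exact}
\end{equation}
The kernel in the first term has integral $4$.

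Now take phase states with $L\to\infty$. Since $\sum_m(m-n)^2|D_{mn}(x)|^2=(2n+1)x+x^2$, Chebyshev's inequality gives $G(x)/\overline M\to1$ for each $x$. Also $|D_{nn}|\le1$, and the Laguerre function $D_{nn}(x)$ tends to zero as $n\to\infty$ for each $x>0$. The last term in (\ref{exact}) is therefore $o(\overline M)$. Dominated convergence gives $1-\overline{R^2}\sim4\overline M$.
\end{proof}

For a coherent state, the trace in (\ref{dual}) equals $(1+s)^{-1}e^{-z}I_0(z)$ with $z=2|\alpha|^2/(1+s)$. This is asymptotic to $\overline M/\sqrt{1+s}$, and the last term in (\ref{exact}) is again $o(\overline M)$. For $\gamma\ge1/2$ and $|\alpha|\to\infty$ we obtain
\[
1-\overline{R^2}\sim\Big(2\sqrt{2/3}+4/\sqrt3-\sqrt2\Big)\overline M\approx2.53\,\overline M .
\]
Since $\overline R\ge\overline{R^2}$, a vanishing plateau forces the mean roughness to its maximum for every family of pure states. Only the rate of approach retains the shape of the initial state.

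\section{Quantum structures in phase space}

Theorem~\ref{main} allows complex coefficients, so it applies to other transition amplitudes as well. Let $\gamma\notin\{0,1,2,\dots\}$, and let $\ket{\psi_t}$ be the evolved phase state with $L$ levels. Choose $\beta$ with $|\beta|^2=yL$, where $0<y<1$ is fixed, and define
\[
F(z)=e^{i\varphi}\sqrt L\,\bra zD(\beta)^\dagger\ket{\psi_t}.
\]
Here $\ket z$ is a coherent state, $t$ is sampled over infinite time, and $\varphi$ is an independent uniform phase. The quantity $|F(z)|^2=L|\langle\beta+z|\psi_t\rangle|^2$ is the rescaled Husimi function near $\beta$.

\begin{corollary}
As $L\to\infty$, the finite-dimensional distributions of $F$ converge to those of
\[
e^{-|z|^2/2}\sum_{n\ge0}\zeta_n\frac{(z^*)^n}{\sqrt{n!}},
\]
where the $\zeta_n$ are independent standard complex Gaussians.
\end{corollary}

\begin{proof}
Fix a nonzero finite combination $\ket v=\sum_jv_j^*\ket{z_j}$. Then
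\[
\sum_jv_jF(z_j)=e^{i\varphi}\sum_{n<L}b_ne^{-iE_nt},\qquad b_n=\bra vD(\beta)^\dagger\ket n .
\]
The vector $D(\beta)\ket v$ is a finite combination of coherent states with mean number $yL+O(\sqrt L)$. Hence $\sum_{n<L}|b_n|^2\to\langle v|v\rangle$ and $\max_n|b_n|^2=O(L^{-1/2})$. After normalization, $\kappa=O(L^{-1/2})$.

Theorem~\ref{main} gives the absolute moments of a complex Gaussian of variance $\langle v|v\rangle$, and the phase $\varphi$ removes all unbalanced moments. By the Cram\'er--Wold theorem, the limit is the circular Gaussian field with covariance $\langle z|z'\rangle$, which is the stated series.
\end{proof}

Up to its Gaussian factor and conjugation of $z$, this limit is Hannay's chaotic analytic function \cite{Hannay}, the usual local model for chaotic states. The diagonal part $\rho^D$ contributes only the mean of $|F|^2$, which tends to one. The nondiagonal part supplies fluctuations whose variance also tends to one.

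\section{Conclusion}

For every exponent outside the nonnegative integers, the echo of the Gamma model has the exponential statistics associated with chaotic systems, to all orders. Resonances can occur, but their total weight is too small to affect the limit. At positive integer exponents the mean is unchanged and the high moments diverge. In both regimes a small plateau implies nearly maximal roughness.

Some questions remain. The polynomial time bound was proved only for algebraic $\epsilon$, and its exponent is not explicit for irrational $\gamma$. The exponent $1/4$ at negative integers is not claimed to be optimal. For positive integers we have shown that convergence of moments fails, which does not by itself determine the limit in distribution.

\end{document}
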